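\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dd}{\overline{\mathfrak{d}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}

\title{\bf Bessel's inequality and the spectrum of the canonical bundle of a Hermitian complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dd$ be a closed extension of the Dolbeault operator on $L^2$ forms of bidegree $(m,0)$, either for a degenerating metric on a compact complex $m$-manifold or on the regular part of a compact irreducible Hermitian complex space of dimension $m$. Bei proved that the domain of $\dd$ embeds compactly in $L^2$, that $\dd^*\dd$ has discrete spectrum with $\liminf\lambda_kk^{-1/m}>0$, and that its heat trace is $O(t^{-m})$. We derive all these statements from one inequality for orthonormal families. For degenerating metrics the inequality follows from an integration by parts and Fourier series, with no elliptic theory, Weyl law or heat expansion. For complex spaces we also prove it directly, without resolution of singularities.
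\end{abstract}

\noindent\textbf{Keywords}: Hermitian complex space, canonical bundle, $\db$-operator, discrete spectrum, parabolicity.

\noindent\textbf{Mathematics subject classification}: 32W05, 35P15, 58J50.

\tableofcontents

\section*{Introduction}

The regular part of a singular Hermitian complex space is an incomplete manifold. On it $\db$ may have many closed extensions, and the spectral theory of closed manifolds does not apply. Among the works on this situation we mention \cite{PS} and \cite{Ru2} for $L^2$-$\db$-cohomology, \cite{Ru1} and \cite{OR} for compactness near isolated singularities, and \cite{LT} and \cite{B2} for the Laplacian on functions. For the canonical bundle, with arbitrary singularities and arbitrary closed extensions, the spectral problem was solved by Bei \cite{B}. Our aim is to give a simpler proof of his main results.

The proof in \cite{B} runs as follows. The Hodge--Dolbeault operator is shown to be essentially self-adjoint on a parabolic dense open subset of a compact manifold. Two density results and a lemma on Hilbert complexes then identify the domains of $\db$. Compactness comes from elliptic theory, the growth of the eigenvalues from Weyl's law, and the heat trace bound from the heat expansion. Complex spaces are reached through Hironaka's theorem. We know of no other proof.

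We now describe the contents of this paper. The first section fixes the notation. The second one concerns a closed densely defined operator $T:H_1\to H_2$, with graph norm $\|u\|_T^2=\|u\|^2+\|Tu\|^2$, and the following properties:
\begin{enumerate}
\item[(a)] The inclusion of $(\D(T),\|\cdot\|_T)$ in $H_1$ is compact.
\item[(b)] $T^*T$ has discrete spectrum, and its eigenvalues $0\le\lambda_1\le\lambda_2\le\dots$ satisfy $\liminf\lambda_kk^{-1/m}>0$.
\item[(c)] $e^{-tT^*T}$ is trace class for $t>0$, and $\Tr(e^{-tT^*T})\le Ct^{-m}$ for $t\in(0,1]$.
\end{enumerate}
We show that all three hold as soon as there is a constant $C$ such that
\begin{equation}\label{key}
n\le Cr^m+\frac Cr\sum_{i=1}^n\|u_i\|_T^2
\qquad\text{for all $r\ge1$ and all $H_1$-orthonormal $u_1,\dots,u_n\in\D(T)$.}
\end{equation}
In the third section we check \eqref{key} by Fourier series and obtain our first theorem.

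\begin{teo}\label{one}
Let $(M,g)$ be a compact Hermitian manifold of complex dimension $m$ and let $(E,\rho)$ be a Hermitian holomorphic vector bundle on $M$. Let $A\subset M$ be open and dense, with $(A,g|_A)$ parabolic, and let $h$ be a Hermitian metric on $A$ with $h\le\gamma g$ for a constant $\gamma>0$. Let
$$\dd:L^2\Omega^{m,0}(A,E,h)\to L^2\Omega^{m,1}(A,E,h)$$
be any closed extension of $\db$, and let $\db_M:L^2\Omega^{m,0}(M,E,g)\to L^2\Omega^{m,1}(M,E,g)$ be the closed Dolbeault operator of $M$. Then:
\begin{enumerate}
\item $\D(\dd)\subset\D(\db_M)$, the inclusion is continuous for the graph norms, and $\db_M=\dd$ on $\D(\dd)$.
\item $\dd$ has properties {\rm(a)}, {\rm(b)} and {\rm(c)}.
\item The eigenvalues $\lambda_k$ of $\dd^*\dd$ and $\mu_k$ of $\db_M^*\db_M$ satisfy $\gamma\lambda_k\ge\mu_k$ for every $k$. In particular $\Tr(e^{-t\dd^*\dd})\le\Tr(e^{-(t/\gamma)\db_M^*\db_M})$.
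\end{enumerate}
\end{teo}

A Hermitian pseudometric on $M$ is bounded by a multiple of $g$. Taking for $A$ the set where it is positive definite, we recover Th.~0.1, Th.~0.2 and Cor.~4.2 of \cite{B}. The fourth section proves Th.~0.3 of \cite{B}:

\begin{teo}\label{two}
Let $(X,h)$ be a compact irreducible Hermitian complex space of complex dimension $m$. Every closed extension $\dd:L^2\Omega^{m,0}(\reg(X),h)\to L^2\Omega^{m,1}(\reg(X),h)$ of $\db$ has properties {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{teo}

The proof given there is local and uses neither a resolution nor parabolicity. It counts holomorphic forms on a branched covering, and passes from holomorphic forms to arbitrary ones by averaging H\"ormander's estimate over Gaussian weights. The fifth section deduces from Th.~\ref{one} the twisted version \cite[Th.~5.1]{B}, in which a resolution is part of the hypothesis. A reader who is content to quote Hironaka's theorem can therefore skip the fourth section and get Th.~\ref{two} from Cor.~\ref{twisted}.

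We close with the origin of the ideas. From \cite{B} we keep the use of cut-off functions, the comparison of norms (which is classical, see \cite{D82} and \cite{PS}) and the min-max step. Prop.~\ref{remove} is the usual removable singularity argument, as in \cite{HP}. Counting eigenvalues with Bessel's inequality, applied to plane waves or to coherent states, is the method of Berezin \cite{Be} and Li--Yau \cite{LY}. Prop.~\ref{count} combines Siegel's Schwarz lemma argument \cite{Si} with the closedness of submodules, due to Cartan \cite{Ca}. Solving $\db$ on Stein pieces of a singular variety, so as to reduce to finitely many holomorphic forms, occurs in \cite{OV}. Gaussian sections and projections of controlled rank are used for a different problem in \cite{CSWZ}.

\section{Background material}

Throughout, $m\ge1$, and $C$ denotes a constant which may change from line to line but depends only on the geometric data. For a Hermitian manifold $(N,h)$ and a Hermitian holomorphic bundle $(E,\rho)$ on it, $L^2\Omega^{p,q}(N,E,h)$ is the space of square integrable $E$-valued $(p,q)$-forms.

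The maximal extension of $\db$ is defined on those $u\in L^2$ whose distributional derivative $\db u$ lies in $L^2$. As in \cite[Remark 1.1]{B}, a \emph{closed extension} is a closed restriction of the maximal one whose domain contains the smooth compactly supported forms. On a compact manifold $M$ we write $\db_M$ for the maximal extension in bidegree $(m,0)$. Thus $\db_M$ and $\db_M^*\db_M$ are the operators that \cite{B} calls the unique closed extensions of $\db$ and of the Hodge--Kodaira Laplacian.

\begin{defi}\label{para}
A Riemannian manifold $(A,g)$ is parabolic if it carries compactly supported Lipschitz functions $0\le\phi_j\le1$ with $\phi_j\to1$ almost everywhere and $\|d\phi_j\|_{L^2}\to0$.
\end{defi}

\begin{prop}\label{norms}
Let $g$ and $h$ be Hermitian metrics on a complex $m$-manifold. The $L^2$ norms they define on $E$-valued $(m,0)$-forms are equal. If $h\le\gamma g$, then $\|\alpha\|_g^2\le\gamma\|\alpha\|_h^2$ for every $E$-valued $(m,1)$-form $\alpha$.
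\end{prop}

\begin{proof}
At a given point choose a $g$-orthonormal $(1,0)$-coframe with $h=\sum a_j|\zeta_j|^2$, and put $a=a_1\cdots a_m$ and $\zeta=\zeta_1\wedge\dots\wedge\zeta_m$. Then $\dvol_h=a\dvol_g$ and $|\zeta|_h^2=a^{-1}$. The forms $\zeta\wedge\overline\zeta_j$ are orthogonal for both metrics, and $|\zeta\wedge\overline\zeta_j|_h^2=a^{-1}a_j^{-1}$. Finally, $h\le\gamma g$ means that $a_j\le\gamma$ for all $j$.
\end{proof}

\section{An abstract result}

\begin{prop}\label{abstract}
Let $T:H_1\to H_2$ be a closed densely defined operator between Hilbert spaces, with $\dim H_1=\infty$. If $T$ satisfies \eqref{key}, then it has properties {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{prop}

\begin{proof}
We may assume that the constant $C$ in \eqref{key} is at least $1$. Let $P_\lambda$ be the spectral projection of $T^*T$ for $[0,\lambda]$ and let $\mathcal N(\lambda)$ be its rank. Unit vectors in the range of $P_\lambda$ satisfy $\|u\|_T^2\le1+\lambda$. For $n$ orthonormal vectors in this range, \eqref{key} with $r=2C(1+\lambda)$ gives $n\le Cr^m+n/2$. Hence
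$$\mathcal N(\lambda)\le C'(1+\lambda)^m.$$
So the spectrum is discrete and $k\le C'(1+\lambda_k)^m$, which is (b). For $u\in\D(T)$ the spectral theorem gives $\|u-P_\lambda u\|^2\le\lambda^{-1}\|Tu\|^2$. The inclusion in (a) is therefore a norm limit of operators of finite rank. Lastly
$$\sum_ke^{-t\lambda_k}=\int_0^\infty\mathcal N(\tau/t)e^{-\tau}d\tau\le C'\int_0^\infty(1+\tau/t)^me^{-\tau}d\tau,$$
which gives (c).
\end{proof}

\section{Parabolic open subsets and degenerating metrics}

In this section $M$, $g$, $E$ and $A$ are as in Th.~\ref{one}.

\begin{prop}\label{remove}
The set $M\setminus A$ has measure zero. If $u\in L^2\Omega^{m,0}(M,E,g)$ and $\alpha\in L^2\Omega^{m,1}(M,E,g)$ satisfy $\db u=\alpha$ on $A$ in the sense of distributions, then $\db u=\alpha$ on $M$.
\end{prop}

\begin{proof}
Extend the functions $\phi_j$ of Def.~\ref{para} by zero. In $L^2(M)$ we have $\phi_j\to1_A$ and $d\phi_j\to0$, so $1_A$ is almost everywhere constant on each component of $M$. As $A$ is open and dense, the constant is $1$.

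Let $\theta$ be a smooth $E^*$-valued $(0,m-1)$-form on $M$. The form $\phi_j\theta$ is Lipschitz with compact support in $A$, so by mollification it is an admissible test form on $A$. Thus
$$(-1)^{m+1}\int\phi_j\,\alpha\wedge\theta=\int\phi_j\,u\wedge\db\theta+\int u\wedge\db\phi_j\wedge\theta.$$
The last integral is bounded by $C\|u\|\,\|d\phi_j\|\sup|\theta|$, which tends to zero. Dominated convergence in the other two shows that $\db u=\alpha$ on $M$.
\end{proof}

\begin{prop}\label{fourier}
The operator $\db_M$ satisfies \eqref{key}.
\end{prop}

\begin{proof}
Choose finitely many holomorphic charts, over which $E$ is holomorphically trivial and whose images contain the cube $Q=[0,1]^{2m}\subset\C^m$. Choose them together with smooth real functions $\chi_\nu$, supported in the interiors of the cubes, such that $\sum\chi_\nu^2\ge1$ on $M$. For $u\in\D(\db_M)$ let $f$ run over the finitely many scalar coefficients of the forms $\chi_\nu u$. On $Q$ all metrics are comparable to the flat ones. So, with $\|\db f\|^2=\sum_j\|\partial f/\partial\overline z_j\|^2_{L^2(Q)}$, we have
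$$\|u\|^2\le C\sum_f\|f\|^2,\qquad\|f\|\le C\|u\|,\qquad\|\db f\|\le C\|u\|_{\db_M}.$$
Expand $f$ in the characters $e^{2\pi i\,\mathrm{Re}(z\cdot\overline\xi)}$, $\xi\in(\mathbb Z+i\mathbb Z)^m$. Since $f$ vanishes near the boundary of $Q$, the Fourier coefficients of $\partial f/\partial\overline z_j$ are $\pi i\xi_j\hat f(\xi)$. Parseval's identity yields $\|\db f\|^2=\pi^2\sum|\xi|^2|\hat f(\xi)|^2$, and so
$$\|u\|^2\le C\sum_f\sum_{|\xi|^2\le r}|\hat f(\xi)|^2+\frac Cr\|u\|_{\db_M}^2.$$
Sum this over an orthonormal family $u_1,\dots,u_n$. Each map $u\mapsto\hat f(\xi)$ is a linear functional of norm at most $C$ on $L^2$. By Bessel's inequality it contributes at most a constant to the sum, whatever $n$ is. At most $9^mr^m$ frequencies satisfy $|\xi|^2\le r$, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Prop.~\ref{norms} and Prop.~\ref{remove}, the Hilbert spaces $L^2\Omega^{m,0}(A,E,h)$ and $L^2\Omega^{m,0}(M,E,g)$ coincide, and every $u\in\D(\dd)$ lies in $\D(\db_M)$, with
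\begin{equation}\label{compare}
\db_Mu=\dd u,\qquad\|\db_Mu\|_g^2\le\gamma\|\dd u\|_h^2.
\end{equation}
This is the \emph{first point}. By \eqref{compare}, the inequality \eqref{key} passes from $\db_M$ to $\dd$. Prop.~\ref{abstract} thus applies to both operators, which gives the \emph{second point}. On the span of the first $k$ eigenforms of $\dd^*\dd$, \eqref{compare} gives $\|\db_Mu\|_g^2\le\gamma\lambda_k\|u\|^2$. The min-max principle gives $\mu_k\le\gamma\lambda_k$, and hence the \emph{third point}.
\end{proof}

The constant $\gamma$ entered only through the inequality of Prop.~\ref{norms}, so any constant for which that inequality holds can be used.

\section{Hermitian complex spaces}

A Hermitian complex space is a reduced complex space $X$ with a Hermitian metric $h$ on $\reg(X)$ which, near each point of $X$, is induced by a smooth Hermitian metric through an embedding into an open subset of some $\C^N$. Of irreducibility we use only that $X$ has pure dimension $m$.

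\subsection{The local model}

We need four textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Local parametrization} \cite[\S3]{Ch}. Let $X$ be an analytic set of pure dimension $m$ near $0\in X\subset\C^N$. In suitable linear coordinates $Z=(z,z')\in\C^m\times\C^{N-m}$ there are arbitrarily small balls $B$, $B'$ centred at the origins, and $0\not\equiv\delta\in\mathcal O(B)$, with the following property. If $U=X\cap(B\times B')$, then $Y=U\cap\{\delta(z)\ne0\}$ is a dense open subset of $\reg(U)$, and $z:Y\to B\setminus\{\delta=0\}$ is a locally biholomorphic covering with a finite number $d$ of sheets.
\item[(F2)] \emph{Riemann extension} \cite[VIII.7.3]{D}. A square integrable holomorphic function on $B\setminus\{\delta=0\}$ extends holomorphically to $B$.
\item[(F3)] \emph{Krull's intersection theorem} \cite[Cor.~10.19]{AM}. The local ring $(\mathcal O_x,\mathfrak m_x)$ of holomorphic germs at $x\in\C^m$ is Noetherian, so every submodule $\mathcal M_x\subset\mathcal O_x^d$ equals $\bigcap_q(\mathcal M_x+\mathfrak m_x^q\mathcal O_x^d)$.
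\item[(F4)] \emph{H\"ormander's estimate}, in the form of \cite[VIII.6.1]{D}. Let $Y$ be a Stein $m$-manifold with a possibly incomplete K\"ahler metric $\omega=i\partial\db\varphi$, and let $r>0$. For each $\db$-closed $(m,1)$-form $\alpha$ with $e^{-r\varphi/2}\alpha\in L^2$ there is an $(m,0)$-form $\beta$ with $\db\beta=\alpha$ and $\|e^{-r\varphi/2}\beta\|^2\le r^{-1}\|e^{-r\varphi/2}\alpha\|^2$.
\end{enumerate}

Fix a point of $X$ and apply (F1) in a local embedding, with $B\times B'$ relatively compact in the domain of the ambient metric. After a dilation $B$ is the unit ball, and $|Z|\le R$ on $U$ for some $R$. The manifold $Y$ is Stein, because $(1-|z|^2)^{-1}+|\delta(z)|^{-2}$ is a strictly plurisubharmonic exhaustion.

Pick a linear function $w$ on $\C^N$ which is injective on one fibre of the covering. The product of the differences $w(y)-w(y')$, over ordered pairs of distinct points in a fibre, is a bounded holomorphic function on the base. It is not identically zero and it extends to $B$. Multiplying $\delta$ by it, we may assume that $w$ is injective on every fibre.

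We put $Y'=Y\cap\{|z|<1/8\}$. We write $\|\cdot\|_Y$ and $\|\cdot\|_{Y'}$ for the $L^2$ norms defined by $\omega=i\partial\db|Z|^2$. As $h\le C\omega$ on $Y$, Prop.~\ref{norms} shows that these equal the $h$-norms in bidegree $(m,0)$ and are dominated by them in bidegree $(m,1)$. Let $\mathcal H$ be the Hilbert space of square integrable holomorphic $m$-forms on $Y$.

\begin{prop}\label{count}
For each integer $q\ge1$ there is a closed subspace $\mathcal H_q\subset\mathcal H$, of codimension at most $dq^m$, on which $\|s\|_{Y'}\le C2^{-q}\|s\|_Y$. The constant $C$ does not depend on $q$.
\end{prop}

\begin{proof}
To a holomorphic form $s=f\,dz_1\wedge\dots\wedge dz_m$ we attach its traces $F=(F_0,\dots,F_{d-1})$,
$$F_j(x)=\sum_{z(y)=x}w(y)^jf(y),\qquad\delta(x)\ne0.$$
The Vandermonde matrix of this system is invertible. So, for $V\subset B$ open, each $F\in\mathcal O(V)^d$ arises from exactly one holomorphic form $s_F$ on $Y\cap z^{-1}(V)$. The map $F\mapsto s_F$ is $\mathcal O(V)$-linear, commutes with restriction and preserves pointwise convergence.

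For $s\in\mathcal H$, the number $\|s\|_Y^2$ is a fixed multiple of $\int_B\sum_{z(y)=x}|f(y)|^2dx$. Since $w$ is bounded, $\|F\|_{L^2(B)}\le C\|s\|_Y$. By (F2) $F$ is holomorphic on $B$, and the mean value inequality gives
\begin{equation}\label{down}
\sup_{|x|<1/2}|F|\le C\|s\|_Y.
\end{equation}

We claim that conversely, for $s\in\mathcal H$,
\begin{equation}\label{up}
\|s\|_{Y'}\le C\sup_{|x|<1/4}|F|.
\end{equation}
Let $\mathcal M_x\subset\mathcal O_x^d$ be the submodule of germs $F$ for which $s_F$ is square integrable over some neighbourhood of $x$. Let $\mathcal M$ be the space of bounded holomorphic maps $\{|x|<1/4\}\to\C^d$ whose germ at every $x$ lies in $\mathcal M_x$. Membership in $\mathcal M_x+\mathfrak m_x^q\mathcal O_x^d$ is a linear condition on finitely many Taylor coefficients, so it is preserved by uniform limits. By (F3), $\mathcal M$ is a Banach space for the supremum norm. Since $\{|x|\le1/8\}$ is compact, $F\mapsto s_F$ maps $\mathcal M$ into $L^2\Omega^{m,0}(Y')$. This map preserves pointwise convergence, so its graph is closed and it is bounded. The traces of any $s\in\mathcal H$ belong to $\mathcal M$, and \eqref{up} follows.

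Now let $\mathcal H_q$ consist of those $s$ for which all Taylor coefficients of $F$ at $0$ of degree less than $q$ vanish. These are at most $dq^m$ linear conditions, continuous by \eqref{down}. For such $s$ the Schwarz lemma gives $\sup_{|x|<1/4}|F|\le2^{-q}\sup_{|x|<1/2}|F|$. Together with \eqref{down} and \eqref{up} this proves the proposition.
\end{proof}

\subsection{Averaging over Gaussian weights}

\begin{prop}\label{local}
Let $\dd$ be as in Th.~\ref{two}. For all $r\ge1$ and all $L^2$-orthonormal $u_1,\dots,u_n\in\D(\dd)$,
$$\sum_i\|u_i\|_{Y'}^2\le Cr^m+\frac Cr\sum_i\|u_i\|_{\dd}^2.$$
\end{prop}

\begin{proof}
Put $G=e^{-r|Z|^2/2}$ and $q=\lceil(R^2+2)r\rceil$. On $Y$ we have $e^{-rR^2/2}\le G\le1$, so $G\mathcal H_q\subset G\mathcal H$ are closed subspaces of $L^2\Omega^{m,0}(Y)$. Since $2^{-q}e^{rR^2/2}\le e^{-r}\le r^{-1/2}$, Prop.~\ref{count} gives
\begin{equation}\label{small}
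\|v\|_{Y'}\le Cr^{-1/2}\|v\|_Y\qquad\text{for }v\in G\mathcal H_q.
\end{equation}
Let $v_1,\dots,v_l$ be an orthonormal basis of the orthogonal complement of $G\mathcal H_q$ in $G\mathcal H$. Then $l\le dq^m\le Cr^m$.

For $a\in\C^N$ consider the holomorphic function $g_a=(r/\pi)^{N/2}e^{rZ\cdot\overline a-r|a|^2/2}$, and set $\psi_a=Gg_a$. Then $|\psi_a|^2=(r/\pi)^Ne^{-r|Z-a|^2}$, so at every point of $Y$
\begin{equation}\label{unit}
\int_{\C^N}|\psi_a|^2\,da=1.
\end{equation}
Let $u\in\D(\dd)$. By (F4) with $\varphi=|Z|^2$, there is $\beta$ with $\db\beta=\db(g_au)=g_a\db u$ and $\|G\beta\|_Y\le r^{-1/2}\|\psi_a\db u\|_Y$. Then $g_au-\beta\in\mathcal H$, and therefore
\begin{equation}\label{near}
\operatorname{dist}(\psi_au,G\mathcal H)\le r^{-1/2}\|\psi_a\db u\|_Y.
\end{equation}
Split $\psi_au$ into its orthogonal components in $(G\mathcal H)^\perp$, in $G\mathcal H_q$ and in the span of the $v_j$. Estimating the first by \eqref{near} and the second by \eqref{small}, we get
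$$\|\psi_au\|_{Y'}^2\le\frac Cr\left(\|\psi_a\db u\|_Y^2+\|\psi_au\|_Y^2\right)+3\sum_{j=1}^l|\langle u,\overline\psi_av_j\rangle|^2,$$
where $\overline\psi_av_j$ is extended by zero to $\reg(X)$. Sum over $u=u_1,\dots,u_n$. By Bessel's inequality the last terms add up to at most $3\sum_j\|\psi_av_j\|_Y^2$. Integrating in $a$ and using \eqref{unit}, we find
$$\sum_i\|u_i\|_{Y'}^2\le\frac Cr\sum_i\left(\|\db u_i\|_Y^2+\|u_i\|_Y^2\right)+3l.$$
As $l\le Cr^m$, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Finitely many of the open sets $U'=U\cap\{|z|<1/8\}$ cover $X$. In each of them $\reg(U')\setminus Y'$ is a nowhere dense analytic subset of $\reg(U')$, so it has measure zero. Adding the inequalities of Prop.~\ref{local} we obtain \eqref{key} for $\dd$, and Prop.~\ref{abstract} concludes the proof.
\end{proof}

\section{Applications}

By a resolution of $X$ we mean a holomorphic surjection $p:M\to X$ from a compact complex manifold, such that $D=p^{-1}(\sing(X))$ is a normal crossing divisor and $p:M\setminus D\to\reg(X)$ is biholomorphic. Resolutions exist by Hironaka's theorem \cite{Hi}, \cite{BM}.

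\begin{cor}\label{twisted}
Let $(X,h)$ be as in Th.~\ref{two} and let $p:M\to X$ be a resolution. Let $(E,\rho)$ be a Hermitian holomorphic vector bundle on $\reg(X)$ whose pull-back to $M\setminus D$ extends to a Hermitian holomorphic vector bundle on $M$. Then every closed extension of $\db:L^2\Omega^{m,0}(\reg(X),E,h)\to L^2\Omega^{m,1}(\reg(X),E,h)$ has properties {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{cor}

\begin{proof}
Fix a Hermitian metric $g$ on $M$ and put $A=M\setminus D$. Locally on $M$, $p^*h$ is the pull-back of a smooth metric by a holomorphic map, so $p^*h\le\gamma g$ for some $\gamma$. By Th.~\ref{one} it remains to see that $(A,g|_A)$ is parabolic, and we recall the standard argument.

Let $\sigma$ be the section of $\mathcal O(D)$ defining $D$. Choose a smooth metric on this bundle with $|\sigma|<1/e$, and put $\ell=\log\log(1/|\sigma|)>0$. Near a point where $D=\{z_1\cdots z_k=0\}$ we have $|d\ell|\le C\sum_{i\le k}(|z_i|\log(1/|z_i|))^{-1}$. Hence $d\ell$ is square integrable on $A$, and the functions $\phi_j=\max(0,1-\ell/j)$ satisfy Def.~\ref{para}.
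\end{proof}

\begin{cor}
Let $\dd$ be any of the closed extensions in Th.~\ref{one}, Th.~\ref{two} or Cor.~\ref{twisted}. Then $\dd$ has finite dimensional kernel and closed range, and $\dd^*\dd$ is Fredholm.
\end{cor}

\begin{proof}
By (b), $\dd^*\dd$ is Fredholm and $\ker\dd=\ker\dd^*\dd$ is finite dimensional. If $\lambda$ is the first positive eigenvalue, then $\|\dd u\|^2\ge\lambda\|u\|^2$ for every $u\in\D(\dd)$ orthogonal to the kernel. So the range is closed.
\end{proof}

\end{document}
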